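\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}_2}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title[Lines on the Fermat cubic and a ball quotient]{Cubes of Pl\"ucker coordinates, the lines on the Fermat cubic threefold and a ball quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Roulleau's theorem relating the Fano surface of the Fermat cubic threefold to the del Pezzo surface of degree $5$, to a surface of Hirzebruch and to a Deligne--Mostow lattice. Cubing the Pl\"ucker coordinates maps the Fano surface onto the del Pezzo surface, and Lagrange interpolation gives the equations of this cover. The geometric statements follow from these equations and from the uniformization by hypergeometric functions. The lattice is identified by an elementary descent.
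\end{abstract}

\maketitle

\section{Introduction}

If $D$ is a normal crossing divisor on a smooth projective surface $X$, the log Chern numbers of $X-D$ are $\bar c_1^2=(K_X+D)^2$ and $\bar c_2=\chi_{top}(X-D)$. The usual way to recognize a quotient of the ball is to check that $\bar c_1^2=3\bar c_2$ and to apply the theorems of Yau and Kobayashi \cite{Kobayashi} on K\"ahler--Einstein metrics. Hirzebruch \cite{Hirzebruch} found an example in this way among the following surfaces.

View $\PP^2$ as the projectivization of $\CC^4/\CC(1,1,1,1)$, with coordinates $t_1,\dots,t_4$, and put $\ell_{ij}=t_i-t_j$. The six lines $\ell_{ij}=0$ have three double points and four triple points $P_1,\dots,P_4$; at $P_k$, the three $t_i$ with $i\ne k$ are equal. Let $Q$ be the complement of the six lines and let
\[
U=\PP^2-\{P_1,\dots,P_4\}.
\]
The del Pezzo surface $\HH_1\supset U$ of degree $5$ is the blow-up of the $P_k$. Its ten $(-1)$-curves are the strict transforms $X_{ij}$ of the lines and the exceptional curves $X_k$. The surface $\HH_n$ is the normalization of $\HH_1$ in the field obtained by adjoining the $n$-th roots of the functions $\ell_{ij}/\ell_{12}$. It is a Galois cover with group $(\ZZ/n\ZZ)^5$.

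Hirzebruch showed that $\HH_5$ is a ball quotient, and Yamazaki and Yoshida \cite{YY} showed that its lattice is the commutator group of a congruence group. For $n=3$, Roulleau found an analogue involving the Fano surface $S$ of lines on the Fermat cubic
\[
F=\{x_1^3+x_2^3+x_3^3+x_4^3+x_5^3=0\}\subset\PP^4.
\]
Let $\alpha=e^{2\pi i/3}$, let $\BB$ be the ball defined by the Hermitian matrix $H=\mathrm{diag}(1,1,-1)$, and let
\[
\Gamma=\{T\in GL_3(\ZZ[\alpha]) : T\equiv I \bmod (1-\alpha),\ {}^t\bar THT=H\}.
\]
This group acts on $\BB$ through $\overline\Gamma=\Gamma/\{I,\alpha I,\alpha^2I\}$.

\begin{thm}[Roulleau \cite{Roulleau}]\label{main}
A) The surface $S$ contains $12$ disjoint elliptic curves whose complement $S'$ is a ball quotient, with $\bar c_1^2=3\bar c_2=3^4$.

B) The surface $S$ is the quotient of $\HH_3$ by an automorphism of order $3$, and the quotient map $\kappa:\HH_3\to S$ is \'etale. There is a cover $\eta:S\to\HH_1$ of degree $3^4$, branched with order $3$ over the ten $(-1)$-curves.

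C) The surface $\TT=\kappa^{-1}S'$ is a ball quotient, and its lattice is $[\Gamma,\Gamma]$.

D) As a group of transformations of $\BB$, the group $\Gamma$ is the Deligne--Mostow lattice $\Gamma_\mu$ for $\mu=(\frac13,\frac13,\frac13,\frac13,\frac23)$, number $1$ in \cite[p.~86]{DM}.
\end{thm}

The proof in \cite{Roulleau} identifies $\HH_1$ and the ball indirectly, by computing Chern numbers and applying the equality case of the Miyaoka--Yau inequality twice. The computation rests on earlier results about the invariants, the canonical divisor, the $30$ elliptic curves and the automorphisms of $S$. Parts B) and C) use Namba's classification of Abelian covers \cite{Namba}. Parts C) and D) use the description of the orbifold $\Gamma\backslash\BB$ given by Holzapfel (see \cite{Holzapfel}).

We need none of these results, because $\eta$ has a formula: \emph{it raises the Pl\"ucker coordinates to the third power}. About $S$ we assume only that, like the Fano surface of any smooth cubic threefold, it is a smooth irreducible surface \cite{AK,CG}. The one deep result that we use is Theorem \ref{DM} below. It involves neither $S$ nor $\Gamma$, and a stronger form of it is already used in \cite{Roulleau}.

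Several ideas come from elsewhere. Terasoma \cite{Terasoma} described an open set of the variety of lines on a Fermat hypersurface by means of Kummer covers and moduli of points on $\PP^1$, and the first step of Proposition \ref{cover} is a case of that construction; see also \cite{Zagier} for the Dwork pencil. The interpretation of the commutator group by a maximal Abelian cover is taken from \cite{YY,Roulleau}. Part D) and Lemma \ref{descent} are known from the theory of Picard modular groups \cite{Holzapfel,FP}. We prove them rather than quote them, by a height reduction in the style of Allcock \cite{Allcock}.

We finish by recalling the definition of $\Gamma_\mu$. Place the point of weight $\frac23$ at infinity. The integrals of
\[
\phi=\prod_{i=1}^4(\zeta-t_i)^{-1/3}\,d\zeta
\]
from $t_j$ to $t_{j+1}$, for $j=1,2,3$, form a basis of a space $W$ of germs of functions of $t$. The pure braid group on four strands acts on $W^*$ by analytic continuation and preserves a Hermitian form of signature $(2,1)$. Its image in $PGL(W^*)$ is $\Gamma_\mu$. The integrals define a multivalued period map from $Q$ to the ball $\mathbb B\subset\PP(W^*)$ of that form. For our weights the space of stable configurations is $U$, and $(1-\mu_i-\mu_j)^{-1}=3$ whenever $\mu_i+\mu_j<1$. Thus \cite[Theorems 10.19 and 11.4]{DM} read as follows (see also \cite{Looijenga}).

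\begin{thm}[Picard, Deligne--Mostow]\label{DM}
The group $\Gamma_\mu$ is a lattice, and the period map extends to an isomorphism $U\simeq\Gamma_\mu\backslash\mathbb B$. The quotient map $\pi:\mathbb B\to U$ is unramified over $Q$ and has ramification index $3$ over each of the six lines.
\end{thm}

\section{The Fano surface as a Kummer cover of the del Pezzo surface.}

Let $p_{ij}$, $1\le i<j\le5$, be the Pl\"ucker coordinates on $S$. Let $G\simeq(\ZZ/3\ZZ)^4$ be the group that multiplies $x_1,\dots,x_4$ by cube roots of unity. For $1\le i\le4$, put
\[
f_i=\prod_{j\ne i}(t_i-t_j),\qquad g_i=f_i/\ell_{12}^3\in\CC(\HH_1).
\]

\begin{prop}\label{cover}
The image of the finite morphism $\eta=(p_{ij}^3):S\to\PP^9$ is isomorphic to $\HH_1$. The cover $\eta:S\to\HH_1$ is Galois with group $G$, and it is the normalization of $\HH_1$ in $\CC(\HH_1)(g_1^{1/3},\dots,g_4^{1/3})$.
\end{prop}

\begin{proof}
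A line of $\PP^4$ with no vanishing Pl\"ucker coordinate has a parametrization
\[
\zeta\mapsto\Big(\frac{\zeta-t_1}{w_1}:\dots:\frac{\zeta-t_4}{w_4}:1\Big)
\]
with distinct $t_i$, which is unique if we require $t_1=1$, $t_2=0$. The line lies on $F$ if and only if $\sum(\zeta-t_i)^3/w_i^3=-1$ for all $\zeta$. On the other hand, taking the coefficient of $t^3$ in Lagrange's interpolation formula for the polynomial $t\mapsto(\zeta-t)^3$, we get
\[
\sum_{i=1}^4\frac{(\zeta-t_i)^3}{f_i}=-1.
\]
The four polynomials $(\zeta-t_i)^3$ are linearly independent, so the line lies on $F$ if and only if $w_i^3=f_i$ for all $i$. The open set of $S$ where no $p_{ij}$ vanishes is therefore
\[
S^\circ=\{(t,w)\in Q\times\CC^4 : w_i^3=g_i(t),\ 1\le i\le4\}.
\]
It is dense because $S$ is irreducible, and $G$ acts simply transitively on the fibers of $S^\circ\to Q$.

On $S^\circ$ we have $p_{i5}=1/w_i$ and $p_{ij}=\ell_{ij}/(w_iw_j)$ for $i,j\le4$. Hence, after multiplication by the common factor $\prod_{i<j}\ell_{ij}$,
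\begin{equation}\label{cubics}
p_{i5}^3=\pm\ell_{jk}\ell_{jl}\ell_{kl},\qquad p_{ij}^3=\pm\ell_{ij}^2\ell_{kl},\qquad\{i,j,k,l\}=\{1,2,3,4\}.
\end{equation}
These ten cubics vanish at $P_1,\dots,P_4$, and they span the $6$-dimensional space of all such cubics. Indeed, there are coordinates $a,b,c$ on $\PP^2$ in which the three pairs $\ell_{ij},\ell_{kl}$ are $a\pm b$, $a\pm c$ and $b\pm c$. The span then contains the six independent cubics obtained from $a^3-ab^2$ by permuting $a,b,c$.

So \eqref{cubics} is the anticanonical embedding of $\HH_1$, followed by a linear embedding $\PP^5\subset\PP^9$. Thus $\eta(S)=\HH_1$, and $\eta$ extends the projection $S^\circ\to Q$. Since $\eta$ is finite and $S$ is normal, the proposition follows.
\end{proof}

The next proposition completes the proof of part B).

\begin{prop}\label{local}
The cover $\eta$ is \'etale over $Q$. It has the local form $(u,v)\mapsto(u^3,v)$ over a point lying on exactly one $(-1)$-curve, and $(u,v)\mapsto(u^3,v^3)$ over a point lying on two. There is an \'etale Galois cover $\kappa:\HH_3\to S$ of degree $3$, compatible with the maps to $\HH_1$.
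\end{prop}

\begin{proof}
The divisors of the $g_i$ are supported on the ten curves. Let $e_1,\dots,e_4$ be the standard basis of $(\ZZ/3\ZZ)^4$. Modulo $3$, the vector of the orders of $g_1,\dots,g_4$ is
\[
e_i+e_j\ \text{ along }X_{ij},\qquad 2\sum_{i\ne k}e_i\ \text{ along }X_k.
\]
These ten vectors are nonzero and have different supports, so any two are independent. On a small bidisc around a point of $\HH_1$, every unit is a cube. Extracting the cube roots of the $g_i$ there is thus the same as extracting the cube roots of local equations of the $(-1)$-curves through the point. This gives the local forms.

Up to sign, each $g_i$ is a product of functions $\ell_{jk}/\ell_{12}$. Hence $\CC(S)\subset\CC(\HH_3)$, and we obtain a Galois cover $\kappa$ of degree $3^5/3^4=3$. The divisors of the $\ell_{jk}/\ell_{12}$ are also supported on the ten curves. By the local forms, these functions already have cube roots near each point of $S$, so $\kappa$ is \'etale.
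\end{proof}

\section{The ball quotient and its lattice.}

Put $S'=\eta^{-1}U$ and $\TT=\kappa^{-1}S'$.

\begin{prop}\label{chern}
The curve $D=S-S'$ is the union of $12$ disjoint elliptic curves, and the log Chern numbers of $S'$ are $\bar c_1^2=81$ and $\bar c_2=27$.
\end{prop}

\begin{proof}
The cubics \eqref{cubics} that correspond to $p_{12},p_{13},p_{23},p_{45}$ are singular at $P_4$, so these four coordinates vanish on $\eta^{-1}X_4$. A line in $\eta^{-1}X_4$ therefore joins one of the three points of $F\cap\{x_1=x_2=x_3=0\}$ to a point of the plane cubic $F\cap\{x_4=x_5=0\}$. Such joins form three disjoint elliptic curves, which $G$ permutes transitively. Since $\eta^{-1}X_4$ is a $G$-invariant curve, it is their union. The same holds over each of the four disjoint curves $X_k$.

Let $h$ be the pull-back to $\HH_1$ of the class of a line, and let $E=\sum X_k$. We have $K_{\HH_1}=-3h+E$ and $\sum X_{ij}=6h-3E$. By Proposition \ref{local}, up to numerical equivalence,
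\[
K_S+D=\eta^*\Big(K_{\HH_1}+\frac23\sum X_{ij}+E\Big)=\eta^*h,
\]
so $\bar c_1^2=81$. Finally, $U$ is the disjoint union of $Q$, which has Euler number $2$, of six thrice-punctured lines, and of three points. The fibers of $\eta$ over these strata have $81$, $27$ and $9$ points. Hence $\bar c_2=81\cdot2-27\cdot6+9\cdot3=27$.
\end{proof}

\begin{thm}\label{ball}
The surfaces $S'$ and $\TT$ are quotients of $\mathbb B$ by subgroups of finite index of $\Gamma_\mu$ that act freely. For $\TT$, the subgroup is $[\Gamma_\mu,\Gamma_\mu]$.
\end{thm}

\begin{proof}
By Theorem \ref{DM}, $\Gamma_\mu=\pi_1(Q)/\pi_1(\pi^{-1}Q)$. As the ball is simply connected, $\pi_1(\pi^{-1}Q)$ is generated by meridians of the curves removed from it. These map to the cubes of the meridians of the six lines, and the meridians of the six lines generate $H_1(Q,\ZZ)\simeq\ZZ^5$. Therefore
\[
\Gamma_\mu/[\Gamma_\mu,\Gamma_\mu]=H_1(Q,\ZZ)/3H_1(Q,\ZZ)\simeq(\ZZ/3\ZZ)^5.
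\]

Let $Z$ be $S'$ or $\TT$. Over $Q$, it is a connected unramified Abelian cover of exponent $3$, so it corresponds to a subgroup $\Lambda_Z$ of $\Gamma_\mu$ containing $[\Gamma_\mu,\Gamma_\mu]$. For $Z=\TT$ the index is $3^5$, hence $\Lambda_\TT=[\Gamma_\mu,\Gamma_\mu]$. The normal surfaces $Z$ and $\Lambda_Z\backslash\mathbb B$ are finite covers of $U$ that agree over $Q$, so they are isomorphic.

Both $\mathbb B\to U$ and $Z\to U$ have index $3$ over the six lines. The quotient map $\mathbb B\to Z$ is thus a map of smooth surfaces whose Jacobian vanishes along no curve. It is therefore a local isomorphism, which means that $\Lambda_Z$ acts freely.
\end{proof}

Part A) is now proved. Parts C) and D) follow from Theorem \ref{ball} and the next statement.

\begin{thm}\label{lattice}
In suitable coordinates on $W^*$, we have $\mathbb B=\BB$ and $\Gamma_\mu=\overline\Gamma$. The group $[\Gamma,\Gamma]$ maps isomorphically onto $[\Gamma_\mu,\Gamma_\mu]$.
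\end{thm}

We first write down the monodromy, which is the classical Burau representation. Since $\phi$ is symmetric in the $t_i$, the whole braid group acts on $W$. Take $t_1<\dots<t_4$ real and fix a branch of $\phi$ on the upper half-plane. Let $J_j$ be its integral from a distant point of that half-plane to $t_j$. Consider the half-twist in which $t_i$ passes above $t_{i+1}$. A clockwise turn around a branch point multiplies $\phi$ by $\alpha$, so this half-twist acts by
\[
J_i\mapsto J_{i+1},\qquad J_{i+1}\mapsto J_{i+1}+\alpha(J_i-J_{i+1})
\]
and fixes the other $J_j$. On the basis $\omega_j=\alpha^j(J_{j+1}-J_j)$ of $W$, it adds $\alpha^2\omega_i$ to $\omega_j$ if $|i-j|\le1$, and fixes $\omega_j$ otherwise. In the coordinates $x=\omega_1$, $y=\omega_3$, $z=\omega_1-\omega_2+\omega_3$ on $W^*$, the three half-twists are therefore
\begin{gather*}
s_1=\mathrm{diag}(-\alpha,1,1),\qquad s_3=\mathrm{diag}(1,-\alpha,1),\\
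s_2(x,y,z)=(x,y,z)+\alpha^2(x+y-z)(1,1,1).
\end{gather*}
These are the $H$-unitary reflections with eigenvalue $-\alpha$ in the vectors $(1,0,0)$, $(0,1,0)$ and $(1,1,1)$, each of norm $1$. Let $M\subset GL_3(\ZZ[\alpha])$ be the group they generate. Recall that the units of $\ZZ[\alpha]$ are the six powers of $-\alpha$.

\begin{lem}\label{descent}
Every $T\in GL_3(\ZZ[\alpha])$ that preserves $H$ is the product of a unit and an element of $M$.
\end{lem}

\begin{proof}
The last column $(x,y,z)$ of $T$ satisfies $|x|^2+|y|^2=|z|^2-1$. Multiplying $T$ on the left by an element of $M$, we may assume that the integer $|z|^2$ is minimal. Put $n=|z|$ and $m=|x|+|y|$, and suppose that $m>0$. Using $s_1$ and $s_3$, we arrange that $x$ and $y$, when nonzero, make angles at most $\pi/6$ with $(1-\alpha)z$. Then $s_2$ replaces $z$ by $z'=\alpha^2\big(x+y-(1-\alpha)z\big)$, and
\[
|z'|^2\le m^2-3mn+3n^2=n^2+(n-m)(2n-m).
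\]
If $xy\ne0$, then $m^2=n^2-1+2|xy|>n^2$ and $m<2n$, so $|z'|<n$. If $xy=0$, then $m^2=n^2-1\ge1$, so $n<2m$ and
\[
(n-m)(2n-m)=\frac{2n-m}{n+m}<1.
\]
The integer $|z'|^2$ is then at most $n^2$. It is also congruent modulo $3$ to $|x+y|^2=n^2-1$, so again $|z'|<n$. Both cases contradict minimality.

Hence $x=y=0$. The first two columns of $T$ are orthogonal to the third and have norm $1$, so they are unit multiples of $(1,0,0)$ and $(0,1,0)$, in some order. Multiplying if necessary by
\[
s_2s_1s_3s_2:(x,y,z)\mapsto(\alpha y,\alpha x,-\alpha^2z),
\]
we make $T$ diagonal. It is then a unit times a product of powers of $s_1$ and $s_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
A Hermitian form invariant under $s_1^2$ and $s_3^2$ is diagonal. If it is also invariant under $s_2^2$, the eigenspaces $\CC(1,1,1)$ and $\{x+y=z\}$ are orthogonal, so the form is a multiple of $H$. Thus $\mathbb B=\BB$.

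The pure braid group is normally generated by the squares of the half-twists, and $s_i^2\equiv I \bmod (1-\alpha)$. Hence $\Gamma_\mu\subset\overline\Gamma$, and reduction modulo $1-\alpha$ induces a homomorphism from the symmetric group $\Sigma_4$ to $PGL_3(\mathbb F_3)$. This homomorphism is injective, because every nontrivial normal subgroup of $\Sigma_4$ contains $(12)(34)$, whose image is $\mathrm{diag}(-1,-1,1)$.

Now let $T\in\Gamma$. By Lemma \ref{descent}, a unit multiple of $T$ is the matrix of a braid. That matrix is scalar modulo $1-\alpha$, so the braid is pure. Hence $\overline\Gamma=\Gamma_\mu$.

Finally, any two elements of $\Gamma$ commute modulo $(1-\alpha)^2$. So $[\Gamma,\Gamma]$ contains neither $\alpha I$ nor $\alpha^2I$, and it maps isomorphically onto $[\overline\Gamma,\overline\Gamma]$. This proves Theorem \ref{lattice}, and with it Theorem \ref{main}.
\end{proof}

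\end{document}
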